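\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Identities of Lie algebras of Cartan type.]
{Polynomial identities of the Lie algebras of Cartan type:
the exponent of codimension growth.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each simple Lie algebra of Cartan type has a PI-exponent,
and we compute it. For the algebra $W_n$ of all vector fields it equals
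$n(n+1)(1+1/n)^n$, so that Razmyslov's upper bound is attained. The proof
contracts the values of Lie polynomials with linear forms and finds
highest weight vectors among products of these contractions. It also gives
the exponents of four series of finite-dimensional simple Lie superalgebras.
\end{abstract}

\maketitle

\section{Introduction.}

The simple Lie algebras of Cartan type form four series, $W_n$, $S_n$,
$H_{2m}$ and $K_{2m+1}$, and all of them satisfy polynomial identities.
The identities of an algebra $L$ are measured by the codimensions $c_N(L)$.
Here $c_N(L)$ is the number of linearly independent $N$-linear operations
on $L$ that can be written through the bracket. The limit
$\exp(L)=\lim c_N(L)^{1/N}$, if it exists, is called the PI-exponent.

For a finite-dimensional Lie algebra the exponent exists and is an integer
[13]. The codimensions of $W_1$ are known explicitly [8, 10], and
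$\exp(W_1)=4$. For general $n$ Razmyslov [11] proved that
\[
 \limsup_{N\to\infty} c_N(W_n)^{1/N}\le n(n+1)(1+1/n)^n ,
\]
and this bound has been expected to be exact (see Chapter 12 of [3] for the
background). In [9] the lower and upper exponents of $W_2$ were placed
between $13.1$ and $13.5$. As far as we know, the exponent had not been
determined for any algebra of Cartan type other than $W_1$.

In this article we determine it for all four series. The answer is
Theorem~\ref{T:main}. For $W_n$ it is Razmyslov's number. For $H_2$ it is
the fifth power of the golden ratio. For the contact series
\[
 \exp(K_{2m+1})=\Bigl(1+\sqrt{1+\exp(H_{2m})}\Bigr)^2 .
\]
The proof also covers the finite-dimensional Lie superalgebras of the
series $P$, $W$, $S$, $H$. For these the existence of the exponent was
known [4], and for the series $P$ so were upper bounds below the
dimension [4, 12].

Our argument resembles the method by which Kac and Rudakov [6] classified
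singular vectors over $E(3,6)$. They contract a singular vector with linear
forms on one tensor factor, describe the highest vectors that can arise in
this way, and then return to the original problem. We take similar steps
with the value of a Lie polynomial at the origin. The gain in our setting is
that contractions are scalar functions, so they can be multiplied. We show
that their products contain highest vectors of every shape needed to reach
the upper bound.

The ground field is $\CC$. Codimensions do not change under extension of
scalars, so the results hold over any field of characteristic zero.

\section{Notations and basic properties of the algebras.}

Throughout, $L$ is one of the following algebras:
\begin{enumerate}
\item[(I)] the Lie algebra of polynomial vector fields $W_n$ $(n\ge1)$,
of divergence-free ones $S_n$ $(n\ge2)$, or of Hamiltonian ones
$H_{2m}$ $(m\ge1)$;
\item[(II)] the contact Lie algebra $K_{2m+1}$ $(m\ge 1)$;
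\item[(III)] one of the Lie superalgebras $P(n-1)$, $W(0|n)$, $S(0|n)$
$(n\ge3)$ or $H(0|n)$ $(n\ge5)$, see [5].
\end{enumerate}
We use the standard grading $L=\bigoplus_{j\ge -d}\fg_j$. Its depth $d$ is
$2$ in case (II) and $1$ otherwise. For $P(n-1)$ we take
$\fg_{-1}=\Lambda^2(\CC^n)^*$, $\fg_0=s\ell(n)$, $\fg_1=S^2\CC^n$.
These gradings are transitive: if $x\in\fg_j$, $j\ge0$, and
$[\fg_{-1},x]=0$, then $x=0$. The algebra $L$ has no non-trivial ideals,
graded or not. In case (III) we have $\dim\fg_1>\dim\fg_{-1}$.

We regard $L$ as a vector space with a bilinear bracket, so parity plays no
role. A \emph{polynomial} is an element of the free non-associative algebra
$\mathcal F$ on $x_1,x_2,\dots$. The multilinear polynomials in
$x_1,\dots,x_N$ define a subspace of $\Hom(L^{\otimes N},L)$, and
$c_N=c_N(L)$ is its dimension. For a Lie algebra this is the usual
codimension. Since $L$ has zero center, the map $f\mapsto[x_{N+1},f]$
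shows that
\begin{equation}\label{eq:mono}
 c_N\le c_{N+1}.
\end{equation}

We shall need a decomposition $L=\bigoplus_{\nu\in\ZZ^k}L_\nu$ and an open
cone $\Omega$ of linear forms $\omega(\nu)=\sum_b\omega_b\nu_b$. We call
$\omega(\nu)$ the \emph{weight} of $L_\nu$.

In cases (I) and (III) let $k=1$, $L_\nu=\fg_\nu$ and
$\Omega=\{\omega_1>0\}$.

In case (II) realize $L$ as $\CC[z,p_1,\dots,p_{2m}]$ with the bracket
\begin{equation}\label{eq:contact}
 [f,g]=(2f-Ef)\,\partial_zg-\partial_zf\,(2g-Eg)+\{f,g\},
\end{equation}
where $E$ is the Euler operator and $\{\,,\}$ is the Poisson bracket in the
variables $p$. Let $R_a$ be the space of homogeneous polynomials of degree
$a$ in $p$. We put $k=2$ and define the components by
\[
 z^iR_a\subset L_{(i,\,a-2)}\quad(a\ge1),\qquad z^i\in L_{(i-1,\,0)} .
\]
The cone is $\Omega=\{0<\omega_2<\omega_1<2\omega_2\}$. This decomposition
is not a grading of the algebra.

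Let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $\ZZ^k$.
Put
\[
 T_b=L_{-\varepsilon_b},\qquad T=T_1\oplus\dots\oplus T_k ,
\]
and let $\pi:L\to T$ be the projection. Thus $T=\bigoplus_{j<0}\fg_j$, and
in case (II) $T_1=\CC\,1=\fg_{-2}$, $T_2=R_1=\fg_{-1}$. For a vector field
$x$ one should think of $\pi x$ as its value at the origin.

For $\nu\in\ZZ^k$ put
\[
 M_\nu=\bigoplus\Hom(T_{b_1}\otimes\dots\otimes T_{b_r},\,T_b),
\]
where the sum is over all sequences $(b_1,\dots,b_r;b)$, $r\ge0$, with
$\varepsilon_{b_1}+\dots+\varepsilon_{b_r}-\varepsilon_b=\nu$. Define the
\emph{symbol} $\sigma_\nu:L_\nu\to M_\nu$ by letting
$\sigma_\nu(x)(v_1,\dots,v_r)$ be the $T_b$-component of
$[v_1,[\dots,[v_r,x]]]$.

\begin{Lemma}\label{L:basic}
Let $\omega\in\Omega$.
\begin{enumerate}
\item[(a)] All components of $[L_\mu,L_\nu]$ have weight at least
$\omega(\mu)+\omega(\nu)$.
\item[(b)] The components of negative weight are $T_1,\dots,T_k$, in
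increasing order of weight.
\item[(c)] The maps $\sigma_\nu$ are injective.
\item[(d)] There is a connected semisimple group $G_0$ (trivial for $W_1$)
that acts on $L$ by automorphisms, preserves each $L_\nu$, and is
irreducible on each $T_b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (d) take $Sp(2m)$ for $H_{2m}$ and $K_{2m+1}$, take $SO(n)$ for
$H(0|n)$, and take $SL(n)$ otherwise. In cases (I) and (III), statements
(a) and (b) are clear, and (c) follows from transitivity.

Consider case (II). Let $f\in z^iR_a\subset L_\mu$ and
$g\in z^{i'}R_{a'}\subset L_\nu$. If $aa'=0$, then $[f,g]\in L_{\mu+\nu}$.
If $aa'\ne0$, the first two terms of \eqref{eq:contact} lie in
$L_{\mu+\nu+(-1,2)}$. The third term lies there too when $a=a'=1$, and
otherwise it lies in $L_{\mu+\nu}$. Since $2\omega_2>\omega_1$, we get (a).
Statement (b) follows from $\omega_1>\omega_2>0$.

For (c), write a non-zero $x\in L_{(i,j)}$ as $z^i\varphi+cz^{i+1}$, where
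$\varphi\in R_{j+2}$. Here $c=0$ unless $j=0$, and $\varphi=0$ if $i=-1$.
Note that $\operatorname{ad}1=2\partial_z$. If $c\ne0$, then
$(\operatorname{ad}1)^{i+1}x$ is a non-zero constant. If $c=0$, then
$(\operatorname{ad}1)^ix$ is a non-zero multiple of $\varphi$, and $j+1$
brackets with suitable elements of $R_1$ turn $\varphi$ into a non-zero
element of $R_1$.
\end{proof}

The exponent will be the minimum of the function
\[
 Z(\omega)=\sum_\nu \dim L_\nu\; e^{-\omega(\nu)},\qquad\omega\in\Omega .
\]
For $k=1$ put $t=e^{-\omega_1}$. Then $Z=\sum_j\dim\fg_j\,t^j$, and counting
monomials gives
\begin{equation}\label{eq:Z}
 Z_{W_n}=\frac{n}{t(1-t)^n},\qquad
 Z_{S_n}=\frac{n-t}{t(1-t)^n},\qquad
 Z_{H_{2m}}=\frac{(1-t)^{-2m}-1}{t^2}.
\end{equation}
For $k=2$ put $s=e^{-\omega_1}$ and $t=e^{-\omega_2}$. Then $\Omega$ is the
region $0<t^2<s<t<1$, and
\begin{equation}\label{eq:ZK}
 Z_{K_{2m+1}}=\frac{Z_{H_{2m}}(t)+s^{-1}}{1-s}.
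\end{equation}

\begin{Lemma}\label{L:min}
The function $Z$ attains its minimum on the open cone $\Omega$. If
$\eta_m$ is this minimum for $H_{2m}$, then for $K_{2m+1}$ it equals
$(1+\sqrt{1+\eta_m})^2$.
\end{Lemma}

\begin{proof}
For $k=1$ we have $Z\to\infty$ as $t\to0$. In case (I) the same holds as
$t\to1$. In case (III) the derivative at $t=1$ is $\sum j\dim\fg_j>0$.
So the minimum is attained in $(0,1)$.

In case (II) we first minimize \eqref{eq:ZK} over the square $0<s,t<1$.
The optimal $t$ is a minimum point of $Z_{H_{2m}}$. The optimal $s$ solves
$\eta_ms^2+2s=1$, so $s^{-1}=1+\sqrt{1+\eta_m}$ and the minimum is $s^{-2}$.

It remains to check that $t^2<s<t$. Put $y=t^2\eta_m=(1-t)^{-2m}-1$.
Then $y>1$ implies $s<t$, and $y<t^{-2}-2$ implies $s>t^2$. With
$x=mt/(1-t)$, the equation $Z'_{H_{2m}}(t)=0$ reads $x=y/(1+y)$. Hence
\[
 0<x<1,\qquad 1+y=(1+x/m)^{2m}=(1-x)^{-1},\qquad t^{-1}=1+m/x .
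\]
Bernoulli's inequality gives $(1-x)(1+x)^2\le1$, that is, $x^2+x\ge1$.
So $x>1/2$ and $y>1$. If $m\ge2$, then $y<e^2-1<7<t^{-2}-2$. If $m=1$,
then $x^2+x=1$, so $y=(1+\sqrt5)/2$ and $t^{-2}-2=y^4-2>y$.
\end{proof}

\section{Contraction of polynomials.}

For $f\in\mathcal F$ and $\tau\in T^*$ define the \emph{contraction}
\[
 f\langle\tau\rangle(u_1,u_2,\dots)=\tau\bigl(\pi f(u_1,u_2,\dots)\bigr),
 \qquad u_i\in L .
\]
Because the grading of $L$ is bounded below, this is a polynomial function
of finitely many coordinates of the $u_i$.

\begin{Remark}
Let $f$ be multilinear and let $L$ be of type (I). Then $\pi\circ f$ is a
vector of $(L^*)^{\otimes N}\otimes T$ killed by $\bigoplus_{j\ge0}\fg_j$,
where $L^*$ is the graded dual and $T$ is viewed as
$L/\bigoplus_{j\ge0}\fg_j$. Contraction removes the factor $T$ and leaves a
vector killed by the smaller algebra $\bigoplus_{j>0}\fg_j$. This resembles the
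operation of Section 3 of [6].
\end{Remark}

Contraction gives the upper bound at once. For $W_n$ it is the bound of [11].

\begin{Proposition}\label{P:upper}
For every $\omega\in\Omega$ we have $\limsup c_N^{1/N}\le Z(\omega)$.
\end{Proposition}

\begin{proof}
Choose a basis of $L$ compatible with the $L_\nu$. For real $a$, the number
of $N$-tuples of basis vectors of total weight at most $a$ does not exceed
$e^aZ(\omega)^N$.

In cases (I) and (II), the span of the values of a multilinear $f$ is
stable under derivations, so it is an ideal. Fix $\tau\ne0$ in $T^*$. As $L$
is simple, $f\langle\tau\rangle=0$ implies that $f$ vanishes on $L$. By
Lemma~\ref{L:basic}(a),(b), the function $f\langle\tau\rangle$ vanishes on
tuples of non-negative total weight. Hence $c_N\le Z(\omega)^N$.

In case (III) let $a$ be the largest weight in $L$. Then $f$ vanishes on
tuples of total weight greater than $a$, and
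$c_N\le e^aZ(\omega)^N\dim L$.
\end{proof}

For the lower bound we multiply contractions. Let $\mathcal S_M(N)$ be the
span of the $N$-linear forms on $L$ of the shape
\[
 g_1\langle\tau_1\rangle\cdots g_M\langle\tau_M\rangle ,
\]
where the $g_i$ are multilinear polynomials in disjoint sets of variables
whose union is $\{x_1,\dots,x_N\}$. This is a module over the symmetric
group $\mathfrak S_N$. The next proposition is our way back from
contractions to polynomials.

\begin{Proposition}\label{P:back}
For each $M$ there are integers $B,B'$ such that
\[
 \dim\mathcal S_M(N)\le B\,c_{N+B'}\quad\text{for all }N .
\]
\end{Proposition}

\begin{proof}
Let $\mathcal M$ be the unital associative algebra generated by the left
and right multiplications of $L$. It is graded, and $L$ is a simple
$\mathcal M$-module of at most countable dimension. Thus
$\operatorname{End}_{\mathcal M}L=\CC$. By Jacobson's density theorem every
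linear map $\fg_i\to\fg_j$ is the restriction of an element of $\mathcal M$,
which we may replace by its homogeneous component of degree $j-i$.

Fix a non-zero $v\in\fg_{-d}$. All congruences below are modulo
$L'=\bigoplus_{j>-d}\fg_j$. Let $\tau_0$ be a linear form on $L$ with
$\tau_0(L')=0$ and $\tau_0(v)=1$. Choose a homogeneous $w$ with
$[v,w]\ne0$, and homogeneous $m',m''\in\mathcal M$ with $m'v=w$ and
$m''[v,w]=v$. The operation
\[
 x*x'=m''[x,m'x']
\]
satisfies $\fg_i*\fg_j\subset\fg_{i+j+d}$ and $v*v=v$. Therefore
$x\equiv\alpha v$ and $x'\equiv\alpha'v$ imply $x*x'\equiv\alpha\alpha'v$.

Fix a basis of $T^*$ consisting of forms each supported on one component
$\fg_j$. For such a form $\tau$ choose $m_\tau\in\mathcal M$ of degree
$-d-j$ with $m_\tau x=\tau(x)v$ on $\fg_j$. It kills the components below
$\fg_j$, so $m_\tau x\equiv\tau(\pi x)v$ for all $x\in L$. Hence
\begin{equation}\label{eq:prod}
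 \tau_1(\pi y_1)\cdots\tau_M(\pi y_M)
 =\tau_0\bigl(m_{\tau_1}y_1*(m_{\tau_2}y_2*(\cdots*m_{\tau_M}y_M))\bigr)
\end{equation}
for all $y_i\in L$.

Expand the right side of \eqref{eq:prod} for all $M$-tuples of basis forms.
We get linear combinations of finitely many functions
$\tau_0(f_\alpha(y_1,\dots,y_M,a_\alpha))$, where $f_\alpha$ is a
multilinear polynomial of degree $M+s_\alpha$ and $a_\alpha$ is a fixed
element of $L^{s_\alpha}$. Now substitute $g_i$ for $y_i$. For a given
$\alpha$ the resulting functions are specializations of multilinear
polynomials of degree $N+s_\alpha$. Thus
$\dim\mathcal S_M(N)\le\sum_\alpha c_{N+s_\alpha}$, and \eqref{eq:mono}
finishes the proof.
\end{proof}

\section{Highest vectors among products of contractions.}\label{sec:high}

In this section and the next we fix a form $\omega\in\Omega$ that is
injective on $\ZZ^k$. Such forms are dense in $\Omega$. Let
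$\nu^1,\nu^2,\dots$ be the indices of the non-zero components $L_\nu$ in
increasing order of weight. The first $k$ of these components are
$T_1,\dots,T_k$. Put
\[
 d_j=\dim L_{\nu^j},\qquad h_j=d_1+\dots+d_j,\qquad
 F_j=\bigoplus_{i\ge j}L_{\nu^i}.
\]
Choose a basis $e_1,e_2,\dots$ of $L$ by listing bases of
$L_{\nu^1},L_{\nu^2},\dots$ in turn. Then $e_1,\dots,e_q$, where $q=h_k$, is
a basis of $T$.

Let $\Delta_j(u_1,\dots,u_{h_j})$ be the determinant formed by the first
$h_j$ coordinates of $u_1,\dots,u_{h_j}\in L$. For $W_1$ these are, up to
constant factors, the Wronskians at the origin.

\begin{Definition}
A sequence $l=(l_1\ge\dots\ge l_J>0)$ of integers, $J>k$, is
\emph{balanced} if
\begin{equation}\label{eq:bal}
 \sum_{j=1}^J d_j\,l_j\,\nu^j=0 .
\end{equation}
\end{Definition}

Let $\lambda$ be the partition with $d_j$ rows of length $l_j$ for each $j$.
Put $h=h_J$, $l_{J+1}=0$, and
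\[
 \Phi_l=\prod_{j=1}^J\Delta_j^{\,l_j-l_{j+1}} .
\]
The group $GL(h)$ acts on polynomial functions on $L^h=\Hom(\CC^h,L)$, and
$\Phi_l$ is a non-zero highest vector of weight $\lambda$.

For $b\le k$ and polynomials $g_1,\dots,g_{h_b}$ in $x_1,\dots,x_h$, define
a function on $L^h$ by
\[
 \delta_b(g_1,\dots,g_{h_b})(u)=\Delta_b\bigl(g_1(u),\dots,g_{h_b}(u)\bigr).
\]
It is a determinant whose entries are contractions of the $g_i$. Let
$\fa_b$ be the linear span of these functions, and put
$\fa=\fa_1\cdots\fa_k$. Here and below a product of spaces of functions
means the span of the products of their elements.

The degrees of the $g_i$ are not bounded in this definition. So a fixed
power of $\fa$ contains functions of arbitrarily large degree, while the
number of contractions in each product stays the same.

\begin{Theorem}\label{T:mult}
For each balanced sequence $l$ there are positive integers $\rho$ and $C$
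such that
\[
 \Phi_l^{\,\rho}\;\fa^C\subset\fa^C .
\]
\end{Theorem}

The proof is given in the next section. Let us first derive the consequence
we need. Define the entropy of $l$ by
\[
 \mathcal E(l)=-\sum_jd_j\,\frac{l_j}{|l|}\log\frac{l_j}{|l|},
 \qquad |l|=\sum_jd_jl_j .
\]

\begin{Corollary}\label{C:lower}
If $l$ is balanced, then $\liminf c_N^{1/N}\ge e^{\mathcal E(l)}$.
\end{Corollary}

\begin{proof}
Taking $g_i=x_i$ we see that $\Delta_1\cdots\Delta_k\in\fa$. By repeated use
of Theorem~\ref{T:mult},
\[
 \Psi_r=\Phi_l^{\,\rho r}(\Delta_1\cdots\Delta_k)^C\in\fa^C
 \quad\text{for all }r\ge0 .
\]
The function $\Psi_r$ is a non-zero highest vector. Its weight is
$\mu=\rho r\lambda+\lambda'$, with $\lambda'$ independent of $r$. Put
$N_r=|\mu|$. By Schur--Weyl duality the full polarization of $\Psi_r$
generates the irreducible $\mathfrak S_{N_r}$-module of type $\mu$.

Every element of $\fa^C$ is a sum of products of $M=C(h_1+\dots+h_k)$
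contractions of monomials. For $\Psi_r$ we may keep only the products of
multidegree $\mu$. Their polarizations lie in $\mathcal S_M(N_r)$, hence so
does that of $\Psi_r$. Since $\mu$ has at most $h$ rows, the Frobenius
dimension formula gives
\[
 \dim\mathcal S_M(N_r)\ \ge\
 \frac{N_r!}{\mu_1!\cdots\mu_h!}\,(N_r+h)^{-h(h-1)/2}.
\]
By Stirling's formula the $N_r$-th root of the right side tends to
$e^{\mathcal E(l)}$. The number $M$ does not depend on $r$, and the $N_r$
form an arithmetic progression. Now apply Proposition~\ref{P:back} and
\eqref{eq:mono}.
\end{proof}

\section{Proof of Theorem~\ref{T:mult}.}

We shall express a power of $\Phi=\Phi_l$ through brackets with an arbitrary
frame, by one formula valid for all frames. The determinant of the frame
will then absorb the denominators. This is akin to Razmyslov's way of
absorbing traces into alternating polynomials [11].

For $i\le q$ define $b(i)$ by $e_i\in T_{b(i)}$. Call
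$(y_1,\dots,y_q)\in L^q$ an \emph{adapted frame} if $y_i\in F_{b(i)}$ and
$\pi y_1,\dots,\pi y_q$ is a basis of $T$. The first condition is empty for
$k=1$. For $k=2$ it says that $y_2,\dots,y_q$ have zero $T_1$-component.

Given such a frame, write $\pi x=\sum_a x^{(a)}\pi y_a$. We call
\begin{equation}\label{eq:str}
 [y_{i_1},[\dots,[y_{i_r},x]]]^{(a)},\qquad r\ge0,
\end{equation}
the \emph{structure numbers} of $x\in L$.

\begin{Lemma}\label{L:univ}
There are an integer $\rho\ge1$ and a polynomial $R$ in finitely many
commuting variables with the following property. For every adapted frame
and every $u\in L^h$, the value of $R$ on the structure numbers of
$u_1,\dots,u_h$ is $\Phi(u)^\rho$.
\end{Lemma}

\begin{proof}
Write $M_j$, $\sigma_j$ for $M_{\nu^j}$, $\sigma_{\nu^j}$. The group
$G=\prod_bGL(T_b)$ acts on $M_j$. Given an adapted frame, define $A\in G$ by
letting $Ae_i$ be the $T_{b(i)}$-component of $y_i$.

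Define $\varphi_j:L\to M_j$ as follows. The coefficient of $e_a$ in
$\varphi_j(x)(e_{i_1},\dots,e_{i_r})$ is the number \eqref{eq:str}, whenever
$\varepsilon_{b(i_1)}+\dots+\varepsilon_{b(i_r)}-\varepsilon_{b(a)}=\nu^j$.
We claim that
\begin{equation}\label{eq:tri}
 \varphi_j(F_{j+1})=0,\qquad
 \varphi_j(x)=A^{-1}\!\cdot\sigma_j(x)\quad\text{for }x\in L_{\nu^j}.
\end{equation}
Indeed, put $b=b(a)$ and let $x\in F_j$. By Lemma~\ref{L:basic}(a) the
bracket in \eqref{eq:str} lies in $F_b$. Its class modulo $F_{b+1}$ does not
change if we replace each $y_i$ by $Ae_i$ and $x$ by its component in
$L_{\nu^j}$. For any $w\in F_b$, the number $w^{(a)}$ is the coefficient of
$e_a$ in $A^{-1}$ applied to the $T_b$-component of $w$. This proves
\eqref{eq:tri}.

Let $\theta_j\in\Lambda^{d_j}M_j$ be the exterior product of the symbols of
the basis vectors of $L_{\nu^j}$. It is non-zero by
Lemma~\ref{L:basic}(c). It is fixed by $G_0$, because $\sigma_j$ is
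$G_0$-equivariant and $G_0$ has no non-trivial characters.

By \eqref{eq:tri}, the map
$\psi_j=(\varphi_1,\dots,\varphi_j):L\to M_1\oplus\dots\oplus M_j$ factors
through $L/F_{j+1}$ and is block triangular. Therefore the component of
$\psi_j(u_1)\wedge\dots\wedge\psi_j(u_{h_j})$ in
$\Lambda^{d_1}M_1\otimes\dots\otimes\Lambda^{d_j}M_j$ equals
\[
 \Delta_j(u)\;A^{-1}\!\cdot(\theta_1\otimes\dots\otimes\theta_j).
\]
Take the tensor product of these vectors over all $j$, repeating the $j$-th
one $l_j-l_{j+1}$ times. After reordering the factors we get
$\Phi(u)\,A^{-1}\!\cdot Q$, where
\[
 Q=\bigotimes_{j=1}^J\theta_j^{\otimes l_j}\ \in\
 \mathbb M=\bigotimes_{j=1}^J(\Lambda^{d_j}M_j)^{\otimes l_j}.
\]
Thus the coordinates of $\Phi(u)\,A^{-1}\!\cdot Q$ are polynomials in the
structure numbers, and these polynomials do not depend on the frame.

It remains to eliminate $A$. A central element $(c_1,\dots,c_k)$ of $G$ acts
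on $M_\nu$ by the scalar $\prod_bc_b^{-\nu_b}$. So by \eqref{eq:bal} the
center of $G$ acts trivially on $\mathbb M$.

Choose Hermitian products on the $T_b$ invariant under a maximal compact
subgroup $U_0$ of $G_0$, and extend them to $\mathbb M$. Since $U_0$ fixes
$Q$, the linear form $\xi\mapsto(\xi Q,Q)$ on $\bigoplus_bg\ell(T_b)$ is
$U_0$-invariant. By Lemma~\ref{L:basic}(d) and Schur's lemma it is a linear
combination of the traces on the $T_b$. It vanishes on the center, so it is
zero. By the Kempf--Ness theorem [7], the vanishing of this form implies
that the orbit $G\cdot Q$ is closed.

Since $Q\ne0$ and invariants separate closed orbits, there is a homogeneous
$G$-invariant polynomial $I$ on $\mathbb M$, of some degree $\rho\ge1$, with
$I(Q)=1$. Then $I(\Phi(u)A^{-1}\!\cdot Q)=\Phi(u)^\rho$, as required.
\end{proof}

We now use frames made of values of polynomials. For a tuple
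$\mathbf g=(g_1,\dots,g_q)$ of polynomials in $x_1,\dots,x_h$, put
\[
 \delta(\mathbf g)=\prod_{b=1}^k\delta_b(g_1,\dots,g_{h_b})\in\fa .
\]

\begin{Lemma}\label{L:clear}
There is $C\ge1$ such that $\Phi^\rho\,\delta(\mathbf g)^C\in\fa^C$ for all
$\mathbf g$.
\end{Lemma}

\begin{proof}
We may assume that $\delta(\mathbf g)\ne0$. Consider the points $u\in L^h$
where this function does not vanish. If $k=1$, put $y_i=g_i(u)$. If $k=2$,
then $h_1=1$, and we put
\[
 y_1=g_1(u),\qquad y_i=g_i(u)-\gamma_i(u)\,g_1(u),\qquad
 \gamma_i=\frac{\delta_1(g_i)}{\delta_1(g_1)}\quad(i\ge2).
\]
In both cases we get an adapted frame. For any polynomial $f$ in
$x_1,\dots,x_h$ we have
\begin{equation}\label{eq:cramer}
 f(u)^{(a)}=
 \frac{\delta_b(g_1,\dots,g_{a-1},f,g_{a+1},\dots,g_{h_b})}
      {\delta_b(g_1,\dots,g_{h_b})}\,(u),\qquad b=b(a).
\end{equation}
For $k=2$ and $a=1$ this follows by comparing $T_1$-components. In the other
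cases it is Cramer's rule, since subtracting multiples of the first column
from the others does not change a determinant.

The functions $\gamma_i$ and \eqref{eq:cramer} belong to the space
$\delta(\mathbf g)^{-1}\fa$. Expand \eqref{eq:str}, with $x=u_j$, by
linearity in the $y_i$. We get a sum of terms, each a product of at most $r$
factors $-\gamma_i$ and one function \eqref{eq:cramer}. So by
Lemma~\ref{L:univ}, $\Phi^\rho$ is a polynomial in elements of
$\delta(\mathbf g)^{-1}\fa$. Its degree is bounded by a number $C\ge1$ that
depends only on $R$.

The space $\delta(\mathbf g)^{-1}\fa$ contains $1$, so we may take this
polynomial homogeneous of degree $C$. Multiplying by $\delta(\mathbf g)^C$,
we see that $\Phi^\rho\delta(\mathbf g)^C$ agrees with an element of $\fa^C$
wherever $\delta(\mathbf g)\ne0$. Both are polynomial functions, so they
agree everywhere.
\end{proof}

\begin{Lemma}\label{L:span}
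The functions $\delta(\mathbf g)^C$ span $\fa^C$.
\end{Lemma}

\begin{proof}
A given element of $\fa^C$ involves only polynomials from some
finite-dimensional space $V$, and we may assume $\dim V\ge q$. View
$\Hom(V,T)$ as a space of matrices with $q$ rows. Consider the products of
minors that contain, for each $b\le k$, exactly $C$ minors on the rows
$1,\dots,h_b$. Their span is an irreducible $GL(V)$-module, namely the Schur
module whose diagram has $C$ columns of each height $h_b$ (see Chapter 8
of [2]).

The same formula as above defines $\delta(\mathbf g)^C$, for
$\mathbf g\in V^q$, as a function on $\Hom(V,T)$. These functions span a
non-zero submodule, hence the whole module. Now pull back along the map
$L^h\to\Hom(V,T)$ that sends $u$ to $g\mapsto\pi g(u)$.
\end{proof}

Lemmas~\ref{L:clear} and \ref{L:span} together prove Theorem~\ref{T:mult}.

\section{From highest vectors to exponents.}

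To match the bounds of Proposition~\ref{P:upper} and
Corollary~\ref{C:lower}, we choose balanced sequences whose entropy is
nearly maximal.

\begin{Theorem}\label{T:main}
For every algebra $L$ of type {\rm(I)}, {\rm(II)} or {\rm(III)} the
PI-exponent exists, and
\[
 \exp(L)=\min_{\omega\in\Omega}Z(\omega).
\]
For the Lie algebras of Cartan type this gives
\begin{align*}
 \exp(W_n)&=n(n+1)\Bigl(1+\frac1n\Bigr)^n,\\
 \exp(S_n)&=\frac1{t_n^2(1-t_n)^{n-1}},\qquad
   t_n=\frac{n+1-\sqrt{(n+1)^2-4}}2,\\
 \exp(H_{2m})&=\min_{0<t<1}\frac{(1-t)^{-2m}-1}{t^2},\\
 \exp(K_{2m+1})&=\Bigl(1+\sqrt{1+\exp(H_{2m})}\Bigr)^2 .
\end{align*}
In case {\rm(III)} the exponent is $\min_{0<t<1}\sum_j\dim\fg_j\,t^j$. In
particular, for $n\ge3$,
\[
 \exp(P(n-1))=n^2-1+n\sqrt{n^2-1},\qquad
 \exp(W(0|n))=\frac{n^{n+1}}{(n-1)^{n-1}} .
\]
\end{Theorem}

\begin{proof}
Let $\omega^\circ\in\Omega$ be a minimum point given by Lemma~\ref{L:min}.
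By Proposition~\ref{P:upper} and Corollary~\ref{C:lower}, it suffices to
find balanced sequences whose entropy tends to $\log Z(\omega^\circ)$.
Neither \eqref{eq:bal} nor the entropy changes when $l$ is rescaled, so we
may use rational $l_j$.

Since $\Omega$ is open, the gradient of $Z$ vanishes at $\omega^\circ$:
\begin{equation}\label{eq:crit}
 \sum_\nu\dim L_\nu\;e^{-\omega^\circ(\nu)}\,\nu=0 .
\end{equation}
Take $\omega\in\Omega$ close to $\omega^\circ$ and injective on $\ZZ^k$, and
order the components as in Section~\ref{sec:high}. Take a small $\epsilon>0$
and a large $J$. In case (III) let $J$ be the number of all components.
Choose rational numbers $l_{k+1}\ge\dots\ge l_J$ with
\[
 (1-\epsilon)\,e^{-\omega(\nu^j)}\le l_j\le e^{-\omega(\nu^j)} .
\]
By Lemma~\ref{L:basic}(b) they do not exceed $1$. As $\nu^b=-\varepsilon_b$
for $b\le k$, equation \eqref{eq:bal} determines rational numbers
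$l_1,\dots,l_k$:
\[
 d_b\,l_b=\sum_{j=k+1}^Jd_j\,l_j\,(\nu^j)_b .
\]

Let $\omega\to\omega^\circ$ and $\epsilon\to0$, and in cases (I) and (II)
let $J\to\infty$. The dimensions of the $L_\nu$ grow polynomially, while
$e^{-\omega(\nu)}$ decays exponentially, uniformly for $\omega$ near
$\omega^\circ$. So we may pass to the limit term by term in all the sums
involved. By \eqref{eq:crit}, $l_b\to e^{\omega^\circ_b}$ for $b\le k$. Since
$\omega_1^\circ>\dots>\omega_k^\circ>0$, eventually
$l_1>\dots>l_k>1\ge l_{k+1}$, and then $l$ is balanced. Moreover
$|l|\to Z(\omega^\circ)$ and
\[
 \mathcal E(l)\ \longrightarrow\ \log Z(\omega^\circ)+
 \frac1{Z(\omega^\circ)}\sum_\nu\dim L_\nu\;
 e^{-\omega^\circ(\nu)}\,\omega^\circ(\nu).
\]
The last sum is zero by \eqref{eq:crit}. This proves the general formula.

The explicit values come from \eqref{eq:Z} and Lemma~\ref{L:min}. For $W_n$
the minimum is at $t=1/(n+1)$. For $S_n$ the critical equation is
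$t^2-(n+1)t+1=0$, and it gives $n-t=(1-t)/t$. For $P(n-1)$ we have
$Z=\binom n2t^{-1}+n^2-1+\binom{n+1}2t$. For $W(0|n)$ we have
$Z=n(1+t)^n/t$, with the minimum at $t=1/(n-1)$.
\end{proof}

\begin{Remark}
For $W_1$ the theorem gives the known value $4$. The next cases are
\[
 \exp(W_2)=\frac{27}2,\qquad
 \exp(H_2)=\Bigl(\frac{1+\sqrt5}2\Bigr)^5\approx11.09,\qquad
 \exp(K_3)\approx20.04 .
\]
The standard grading of $K_3$ gives only the upper bound
$\min_t\sum_j\dim\fg_j\,t^j\approx20.42$. This is why the contact series
needed a filtration with two parameters.
\end{Remark}

\begin{Remark}
A dense subalgebra of the formal completion of $L$ has the same multilinear
identities as $L$. So the theorem applies to formal vector fields as well.
It also shows that the Lie algebra of vector fields on any smooth
irreducible affine variety of dimension $n\ge1$ has exponent
$n(n+1)(1+1/n)^n$.
\end{Remark}

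\begin{Remark}
Dotsenko, Mashurov and Sartayev [1] have recently shown that every invariant
multilinear operation on vector fields on the line is a Lie polynomial. The
proof of Proposition~\ref{P:upper} applies to all $W_n$-invariant maps
$W_n^{\otimes N}\to W_n$, because such a map preserves the grading and its
image is an ideal. Thus Theorem~\ref{T:main} gives an asymptotic counterpart
of their result in every dimension: Lie polynomials have the same
exponential growth rate as all invariant operations.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{1} V.~Dotsenko, F.~Mashurov and B.~Sartayev,
\emph{Invariant operations on vector fields on the line are Lie
polynomials}, arXiv:2611.11900.

\bibitem{2} W.~Fulton, \emph{Young tableaux}, Cambridge University Press,
1997.

\bibitem{3} A.~Giambruno and M.~Zaicev, \emph{Polynomial identities and
asymptotic methods}, Math. Surveys Monogr. 122, Amer. Math. Soc., 2005.

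\bibitem{4} A.~Giambruno and M.~Zaicev, \emph{On codimension growth of
finite-dimensional Lie superalgebras}, J. London Math. Soc. 85 (2012),
534--548.

\bibitem{5} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem{6} V.~G.~Kac and A.~Rudakov, \emph{Representations of the
exceptional Lie superalgebra $E(3,6)$ III: Classification of singular
vectors}, J. Algebra Appl. 4 (2005), 15--57.

\bibitem{7} G.~Kempf and L.~Ness, \emph{The length of vectors in
representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{8} A.~A.~Kirillov, M.~L.~Kontsevich and A.~I.~Molev,
\emph{Algebras of intermediate growth}, Selecta Math. Soviet. 9 (1990),
137--153.

\bibitem{9} S.~S.~Mishchenko, \emph{New example of a variety of Lie algebras
with fractional exponent}, Moscow Univ. Math. Bull. 66 (2011), 264--266.

\bibitem{10} A.~I.~Molev, \emph{On the algebraic structure of the Lie algebra
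of vector fields on the line}, Math. USSR-Sb. 62 (1989), 83--94.

\bibitem{11} Yu.~P.~Razmyslov, \emph{Identities of algebras and their
representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem{12} D.~Repov\v s and M.~Zaicev, \emph{Graded identities of some
simple Lie superalgebras}, Algebr. Represent. Theory 17 (2014), 1401--1412.

\bibitem{13} M.~V.~Zaicev, \emph{Integrality of exponents of codimension
growth of finite-dimensional Lie algebras}, Izv. Math. 66 (2002), 463--487.

\end{thebibliography}

\end{document}
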